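\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hatZ}{\hat{\Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lrang}[1]{\langle #1 \rangle}
\newcommand{\dcoset}[3]{#1 \backslash #2 / #3}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Cok}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

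\title[Ideal class groups and coinvariants]
{An elementary proof of Kataoka's theorem on ideal class groups and Galois coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka attached to a finite Galois extension of number fields one Galois module from whose coinvariants the class group of every intermediate field can be read off.
We give a short proof of this theorem that uses no homological algebra: the coinvariants are computed by writing down two mutually inverse maps.
We also shorten the passage from this theorem to the duality of class groups along $\Z_p^d$-extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite Galois extension $L/K$ of number fields, with group $G$.
The class group $\Cl(K)$ usually differs from the module of coinvariants $\Cl(L)_G$.
Kataoka \cite{Kat26} recently showed that the discrepancy disappears once $\Cl(L)$ is enlarged by a suitable lattice and one keeps only the torsion of the coinvariants.

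The purpose of this paper is to prove that theorem more simply.
The module is Kataoka's; what changes is the computation of its coinvariants.

\subsection{Finite extensions}\label{ss:intro_fin}

We first state the main theorem \cite[Theorem 1.2]{Kat26}.
Its entire proof is contained in Subsection \ref{ss:pf}.

\begin{thm}\label{thm:main}
Let $S$ be a nonempty finite set of places, finite or infinite, of a number field $K$.
Let $L/K$ be a finite Galois extension with group $G$, unramified outside $S$, and let $I_v \subset G$ be an inertia group at $v \in S$.
There is a left $\Z[G]$-module $B^S(L)$ such that, for every field $K \subset K' \subset L$ and $G' = \Gal(L/K')$, there is an exact sequence
\[
0 \to \Cl(K') \to B^S(L)_{G'} \to \bigoplus_{v \in S} \Z[\dcoset{G'}{G}{I_v}] \to \Z \to 0,
\]
in which the map to $\Z$ is the augmentation.
\end{thm}

For unramified $L/K$ and $\# S = 1$, the result goes back to Gruenberg \cite{Gru76}; compare Ritter--Weiss \cite{RW96}.
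The only earlier proof of the general case that we know is the one in \cite[Subsection 3.1]{Kat26}.
It starts from a long exact sequence in group homology, decomposes the permutation modules in it by Mackey's formula, and evaluates each summand by Shapiro's lemma and the isomorphism $H_1(-, \Z) \simeq (-)_{\ab}$.
It then follows the augmentation through these identifications in order to recognize a cokernel as the class group.

We use none of these tools.
Instead, we observe that when a group acts on a set, the identity
\begin{equation}\label{eq:key}
(\sigma x - x) - (\sigma y - y) = (\sigma - 1)(x - y)
\end{equation}
makes the class of $\sigma x - x$, in the coinvariants of the formal sums of degree zero, independent of the point $x$.
This class is therefore additive in $\sigma$, and it is zero whenever $\sigma$ has a fixed point.
For the action that we need, these two properties mean ``abelian'' and ``unramified.''
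They yield the map from $\Cl(K')$, and choosing a point in each orbit yields a splitting.
As in \cite{Kat26}, the arithmetic input is the Artin isomorphism for the Hilbert class field.

The model for this argument is the textbook proof that $\sigma \mapsto \sigma - 1$ identifies the abelianization of a group with $I/I^2$, where $I$ is the augmentation ideal \cite[Chapter VII, \S 4]{Ser79}.
That is the case of Lemma \ref{lem:key} in which the group acts on itself by translation.
We claim no novelty for the statement of the lemma, which also follows from the homological tools listed above.

\subsection{Duality along $\Z_p^d$-extensions}\label{ss:intro_dual}

The rest of the paper is not needed for Theorem \ref{thm:main}.
Subsections \ref{ss:funct} and \ref{ss:inf} recover its functoriality and its version for infinite extensions, and Section \ref{sec:dual} simplifies one of its two applications in \cite{Kat26}.

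Let $p$ be a prime and $K_{\infty}/K$ a $\Z_p^d$-extension, $d \geq 1$, with group $\Gamma$.
Put $\Lambda = \Z_p[[\Gamma]]$ and $A_{K'} = \Z_p \otimes \Cl(K')$.
As $K'$ ranges over the finite subextensions, form $X_{K_{\infty}} = \varprojlim A_{K'}$ using the norm maps and $A_{K_{\infty}} = \varinjlim A_{K'}$ using the capitulation maps.
We let $\Lambda$ act on a Pontryagin dual $(-)^{\vee}$ by $(\lambda f)(x) = f(\lambda x)$.

\begin{thm}\label{thm:dual}
The $\Lambda$-modules $X_{K_{\infty}}$ and $A_{K_{\infty}}^{\vee}$ are finitely generated, torsion, and pseudo-isomorphic.
The second has no nonzero pseudo-null submodule.
In particular, $X_{K_{\infty}}$ is pseudo-null if and only if $A_{K_{\infty}} = 0$.
\end{thm}

This is due to Iwasawa \cite{Iwa73} for $d = 1$ and, after partial results of Nekov\'{a}\v{r} \cite{Nek06} and Vauclair \cite{Vau09}, to Lai--Tan \cite{LT21} in general.
Kataoka \cite[Theorem 1.6 and Corollary 1.7]{Kat26} derives it from Theorem \ref{thm:main} by comparing two functors $\fG$ and $\fF$, which Lee \cite{Lee20} had studied for $d = 1$ (see also Lim \cite{Lim24}).
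We keep this reduction, but we then show that $\fF$ is just $\fG$ applied to the transposed presentation matrix.
Thus the Smith normal form replaces the structure theorem for $\Lambda$-modules, the functor $\mathrm{Ext}^1$, and the exact sequence of Jannsen \cite{Jan89} used in \cite[Section 6]{Kat26}.

We do not revisit the ray class variants or the class number formula of \cite[Sections 4 and 5]{Kat26}.
No result of \cite{Kat26} is used in our proofs.

\section{Coinvariants and class groups}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:pf}

For a number field $E$, let $H(E)$ be its maximal abelian extension unramified at all places.
Class field theory provides the Artin isomorphism $\Cl(E) \simeq \Gal(H(E)/E)$ \cite[Chapter VI, (6.9)]{Neu99}.

For a set $\Omega$, let $\deg: \Z[\Omega] \to \Z$ be the augmentation.
Its kernel $\Delta \Omega$ is generated by the differences of points of $\Omega$.

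The next definition is \cite[Definition 3.1]{Kat26} with the smallest auxiliary field.

\begin{defn}\label{defn:B}
Put $F = H(L)$.
This is a finite Galois extension of $K$, unramified outside $S$; put $\cG = \Gal(F/K)$.
For $v \in S$, extend the place of $L$ that defines $I_v$ to a place $u_v$ of $F$, and let $\cI_v \subset \cG$ be its inertia group.
Define a $\cG$-set and a $\Z[G]$-module by
\[
\Omega = \coprod_{v \in S} \cG/\cI_v,
\qquad
B^S(L) = (\Delta \Omega)_{\Gal(F/L)}.
\]
\end{defn}

\begin{lem}\label{lem:key}
Let a group $\Pi$ act on a nonempty set $\Omega$.
Let $C$ be the quotient of $\Pi_{\ab}$ by the images of all stabilizers, written additively, and let $\ol{\sigma} \in C$ be the image of $\sigma \in \Pi$.
Then the sequence
\[
0 \to C \overset{\iota}{\to} (\Delta \Omega)_{\Pi} \to \Z[\Pi \backslash \Omega] \to \Z \to 0
\]
is exact, where $\iota(\ol{\sigma})$ is the class $[\sigma x - x]$ for any $x \in \Omega$.
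\end{lem}

\begin{proof}
By \eqref{eq:key}, the class $[\sigma x - x]$ depends only on $\sigma$.
Hence it vanishes if $\sigma$ fixes a point, and it is additive in $\sigma$ because $\sigma \tau x - x = (\sigma(\tau x) - \tau x) + (\tau x - x)$.
So $\iota$ is a well-defined homomorphism.

Let $R \subset \Omega$ consist of one point from each orbit, and define a homomorphism
\[
\phi: \Z[\Omega] \to C \oplus \Z[R],
\qquad
\phi(\sigma r) = (\ol{\sigma}, r)
\quad (\sigma \in \Pi,\ r \in R).
\]
This makes sense since the stabilizer of $r$ has trivial image in $C$.
As $\phi(\sigma z - z) = (\deg(z) \ol{\sigma}, 0)$ for $z \in \Z[\Omega]$, we get an induced map $\phi: (\Delta \Omega)_{\Pi} \to C \oplus \Delta R$.
Its inverse is $\psi(c, z) = \iota(c) + [z]$.
Indeed, $\phi \psi(\ol{\sigma}, z) = \phi[\sigma r - r + z] = (\ol{\sigma}, z)$, and
\[
\psi \phi [\sigma r - \tau r']
= [\sigma r - r] - [\tau r' - r'] + [r - r']
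= [\sigma r - \tau r']
\]
for $r, r' \in R$.
The sequence is thereby identified with $0 \to C \to C \oplus \Delta R \to \Z[R] \to \Z \to 0$, which is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply the lemma to $\Pi = \Gal(F/K')$ and the set $\Omega$ of Definition \ref{defn:B}.
Since $\Pi$ is the inverse image of $G'$ in $\cG$ and $\cI_v$ maps onto $I_v$, we have
\[
(\Delta \Omega)_{\Pi} = B^S(L)_{G'},
\qquad
\Pi \backslash \Omega = \coprod_{v \in S} \dcoset{G'}{G}{I_v}.
\]
The stabilizer of the point $\sigma \cI_v$ is $\Pi \cap \sigma \cI_v \sigma^{-1}$, the inertia group of $\sigma u_v$ in $F/K'$.
Every place of $F$ above $S$ is of the form $\sigma u_v$, and the other places are unramified.
So $C$ is the Galois group of the maximal unramified abelian subextension of $F/K'$.
That subextension is $H(K')$, because $H(K')L/L$ is unramified and abelian and hence $H(K') \subset F$.
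Thus $C \simeq \Cl(K')$.
\end{proof}

\subsection{Functoriality}\label{ss:funct}

The formula for $\iota$ also gives the compatibilities of \cite[Lemma 3.6]{Kat26}.
From now on, we take each $u_v$ to be the restriction of a fixed place of an algebraic closure of $K$.
If $\tilde{L} \supset L$ is a second field as in Theorem \ref{thm:main}, restriction from $H(\tilde{L})$ to $H(L)$ then induces a map $B^S(\tilde{L}) \to B^S(L)$.

\begin{lem}\label{lem:funct}
Let $K'$ and $G'$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(1)]
For $K' \subset K'' \subset \tilde{L}$, the natural map $B^S(\tilde{L})_{\Gal(\tilde{L}/K'')} \to B^S(L)_{G'}$ restricts to the norm $\Cl(K'') \to \Cl(K')$.
\item[(2)]
For $K' \subset K'' \subset L$ and $G'' = \Gal(L/K'')$, the map $B^S(L)_{G'} \to B^S(L)_{G''}$ given by $[b] \mapsto \sum_{t \in G'' \backslash G'} [tb]$ restricts to the capitulation $\Cl(K') \to \Cl(K'')$.
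\item[(3)]
If $K'/K$ is Galois, then $\Cl(K') \to B^S(L)_{G'}$ is $G$-equivariant.
\end{itemize}
\end{lem}

\begin{proof}
The Artin isomorphism turns the norm into restriction of automorphisms, the capitulation into the transfer, and the Galois action into conjugation \cite[Chapter IV, \S\S 5--6]{Neu99}.
Claim (1) is then immediate from the formula for $\iota$, and (3) follows from $\tau(\sigma x - x) = (\tau \sigma \tau^{-1}) \tau x - \tau x$.

For (2), let $t$ run over representatives of $\Gal(F/K'') \backslash \Gal(F/K')$.
Given $\sigma \in \Gal(F/K')$, write $t \sigma = \sigma_t t'$, where $\sigma_t \in \Gal(F/K'')$ and $t \mapsto t'$ permutes the representatives.
In $B^S(L)_{G''}$ we have
\[
\sum_t [t(\sigma x - x)] = \sum_t [\sigma_t t' x - t' x] = \iota \Bigl( \sum_t \ol{\sigma_t} \Bigr),
\]
and $\prod_t \sigma_t$ represents the transfer of $\sigma$ by definition.
\end{proof}

Expressing the transfer as such a sum is a classical device from the proof of the principal ideal theorem; see Artin--Tate \cite[Chapter XIII]{AT68}, and Ferrand \cite{Fer11} for a version without $2$-cocycles.

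\subsection{Infinite extensions}\label{ss:inf}

Now let $L/K$ be any Galois extension unramified outside $S$, with group $G$.
Put
\[
Y^S(L) = \varprojlim_E \bigl( \hatZ \otimes B^S(E) \bigr),
\]
where $E/K$ runs over the finite Galois subextensions.
For $K \subset K' \subset L$, let $X(K')$ be the inverse limit, under the norms, of the class groups of the finite subextensions of $K'/K$.
Coinvariants of profinite modules are taken in the topological sense.
We obtain the sequence of \cite[Theorem 3.11]{Kat26}.

\begin{thm}\label{thm:inf}
For every field $K \subset K' \subset L$ and $G' = \Gal(L/K')$, there is an exact sequence
\[
0 \to X(K') \to Y^S(L)_{G'} \to \bigoplus_{v \in S} \hatZ[[\dcoset{G'}{G}{I_v}]] \to \hatZ \to 0.
\]
\end{thm}

\begin{proof}
The image of $G'$ in $\Gal(E/K)$ is $\Gal(E/E \cap K')$.
Take the sequence of Theorem \ref{thm:main} for $K \subset E \cap K' \subset E$ and tensor it with the flat $\Z$-module $\hatZ$.
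By Lemma \ref{lem:funct}(1), these sequences form an inverse system in $E$.
Its limit is the required sequence, since inverse limits of profinite modules are exact and commute with coinvariants.
\end{proof}

\section{Duality along $\Z_p^d$-extensions}\label{sec:dual}

We compare the functors $\fG$ and $\fF$ in Subsection \ref{ss:FG} and return to class groups in Subsection \ref{ss:dual_pf}.

\subsection{The functors $\fG$ and $\fF$ and the transpose}\label{ss:FG}

The ring $\Lambda \simeq \Z_p[[T_1, \dots, T_d]]$ is a noetherian UFD.
A finitely generated $\Lambda$-module is pseudo-null when its annihilator lies in no prime of height at most one.
By prime avoidance, this means that it is killed by two nonzero elements without a common prime factor.

Let $M$ be a finitely generated $\Lambda$-module.
For open subgroups $V \subset U$ of $\Gamma$, let $\pi: M_V \to M_U$ be the projection, and let $\nu: M_U \to M_V$ be induced by $\sum_{g \in U/V} g$.
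Writing $(-)_{\fin}$ for the $\Z_p$-torsion, put
\[
\fG(M) = \varprojlim_{\pi} (M_U)_{\fin},
\qquad
\fF(M) = \Bigl( \varinjlim_{\nu} (M_U)_{\fin} \Bigr)^{\vee}.
\]
Then $\fG(M)$ is a submodule of $\varprojlim M_U = M$, and every homomorphism $M \to N$ sends $\fG(M)$ into $\fG(N)$.
Since $\Lambda_U = \Z_p[\Gamma/U]$ has no $\Z_p$-torsion, we have $\fG(\Lambda^r) = 0$ and $\fG(M \oplus \Lambda^r) = \fG(M)$.
As $M/M_{\tors}$ embeds in some $\Lambda^r$, it follows that $\fG(M) \subset M_{\tors}$.
Hence $\fG(M)$ is finitely generated and torsion.

Choose a matrix $P$ presenting $M$, and use its transpose $P^t$ to define $M^t$:
\[
M = \Coker(P: \Lambda^a \to \Lambda^b),
\qquad
M^t = \Coker(P^t: \Lambda^b \to \Lambda^a).
\]
This is the transpose of Auslander--Bridger \cite{AB69}, which Jannsen \cite{Jan89} applied to Iwasawa modules.
The pairing in the next proof is the classical linking pairing; for a $1 \times 1$ matrix it appears in \cite[Lemma 6.8]{Kat26}.

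\begin{prop}\label{prop:transpose}
There is a $\Lambda$-isomorphism $\fF(M) \simeq \fG(M^t)$.
\end{prop}

\begin{proof}
For vectors $x, y$ over $\Q_p[\Gamma/U]$, let $\lrang{x, y}_U$ be the coefficient of $1$ in $\sum_i x_i y_i$.
This is a perfect $\Z_p$-valued form on each $\Lambda_U^n$.
It makes the elements of $\Lambda$ self-adjoint, $P^t$ adjoint to $P$, and $\pi$ adjoint to $\nu$.

Elements of $(M_U)_{\fin}$ and $((M^t)_U)_{\fin}$ are represented by vectors $x = P \xi \in \Lambda_U^b$ and $y = P^t \eta \in \Lambda_U^a$, where $\xi$ and $\eta$ have entries in $\Q_p[\Gamma/U]$.
Put
\[
(x, y)_U = \lrang{x, \eta}_U = \lrang{\xi, y}_U \in \Q_p/\Z_p.
\]
The two expressions show that this is independent of $\xi$ and $\eta$, and that it vanishes if either is integral.
We thus have a pairing of $(M_U)_{\fin}$ with $((M^t)_U)_{\fin}$.

Choose $\Z_p$-bases of $\Lambda_U^a$ and $\Lambda_U^b$ in which $P$ is diagonal, with nonzero entries $e_i$.
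In the dual bases $P^t$ is diagonal with the same entries.
Both groups become $\bigoplus_i \Z_p/e_i$ and the pairing becomes $\sum_i x_i y_i/e_i$, so it is perfect.
This gives $\Lambda$-isomorphisms $((M^t)_U)_{\fin} \simeq ((M_U)_{\fin})^{\vee}$.
They pass to the inverse limit because, for $x$ at level $U$ and $y = P^t \eta$ at level $V$,
\[
(\nu x, y)_V = \lrang{\nu x, \eta}_V = \lrang{x, \pi \eta}_U = (x, \pi y)_U. \qedhere
\]
\end{proof}

In part (1) below, the idea of clearing denominators before applying $\fG$ is taken from \cite[Lemma 6.2]{Kat26}.

\begin{prop}\label{prop:pisom}
\begin{itemize}
\item[(1)]
The modules $\fG(M)$ and $\fG(M^t)$ are pseudo-isomorphic.
\item[(2)]
If $M$ is torsion, then $M^t$ has no nonzero pseudo-null submodule.
\end{itemize}
\end{prop}

\begin{proof}
(1)
Take a nonzero nonunit $f \in \Lambda$ killing both modules, and let $\Sigma$ be the set of elements divisible by no prime factor of $f$.
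By prime avoidance, each nonzero prime ideal of $\Sigma^{-1} \Lambda$ is generated by a prime factor of $f$, so $\Sigma^{-1} \Lambda$ is a PID.
The Smith normal form of $P$ over this ring shows that $N = M \oplus \Lambda^a$ and $N' = M^t \oplus \Lambda^b$ become isomorphic after inverting $\Sigma$.

Since $N$ and $N'$ are finitely presented, clearing denominators gives $\alpha: N \to N'$, $\beta: N' \to N$, and $s \in \Sigma$ with $\beta \alpha = s \id_N$ and $\alpha \beta = s \id_{N'}$.
Restrict these maps to $\fG(N) = \fG(M)$ and $\fG(N') = \fG(M^t)$.
The kernels and cokernels of the restrictions are killed by both $s$ and $f$, and so are pseudo-null.

(2)
Here $P$ has rank $b$, so $P^t$ is injective.
Suppose that $y \in \Lambda^a$ satisfies $s y = P^t z$ and $s' y = P^t z'$, where $s, s' \neq 0$ have no common prime factor.
Then $s' z = s z'$, so $s$ divides $z$.
Hence $y = P^t(z/s)$ is zero in $M^t$.
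\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}\label{ss:dual_pf}

Let $S$ be the set of places ramified in $K_{\infty}/K$.
It is finite, as a $\Z_p$-extension ramifies only above $p$ \cite[Proposition 13.2]{Was97}, and it is nonempty, as $H(K)/K$ is finite.
Let $Y$ be the pro-$p$ part of $Y^S(K_{\infty})$.
For an open subgroup $U \subset \Gamma$ with fixed field $K'$, Theorem \ref{thm:inf} gives an exact sequence
\[
0 \to A_{K'} \to Y_U \to \bigoplus_{v \in S} \Z_p[\Gamma/U I_v] \to \Z_p \to 0.
\]
The case $U = \Gamma$ and the topological Nakayama lemma show that $Y$ is finitely generated over $\Lambda$.
The sequence also identifies $A_{K'}$ with $(Y_U)_{\fin}$.
By Lemma \ref{lem:funct}, applied at each finite level, this identification is $\Lambda$-linear and matches the norm with $\pi$ and the capitulation with $\nu$.
Together with Proposition \ref{prop:transpose}, we get
\[
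X_{K_{\infty}} \simeq \fG(Y),
\qquad
A_{K_{\infty}}^{\vee} \simeq \fF(Y) \simeq \fG(Y^t).
\]
Both modules are therefore finitely generated and torsion, and they are pseudo-isomorphic by Proposition \ref{prop:pisom}(1).

Finally, Theorem \ref{thm:inf} with $K' = K_{\infty}$ embeds $Y/X_{K_{\infty}}$ in $\bigoplus_{v \in S} \Z_p[[\Gamma/I_v]]$, which is torsion because every $I_v$ is nontrivial.
So $Y$ is torsion.
By Proposition \ref{prop:pisom}(2), the submodule $\fG(Y^t) \simeq A_{K_{\infty}}^{\vee}$ of $Y^t$ has no nonzero pseudo-null submodule.
In particular, it is pseudo-null only if it is zero, which gives the last assertion. \qed

\section*{Use of AI}

This paper, including its proofs, was written by an AI model.

\end{document}
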